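\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\notion}[1]{\textbf{\textit{#1}}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\typ}{\operatorname{type}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\past}{\operatorname{past}}

\begin{document}
\title{Heaviness and indistinguishability of free uniform\\ spanning forests on nonunimodular transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
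\maketitle

\begin{abstract}
We consider the free uniform spanning forest on a graph with a closed, transitive, nonunimodular group $\Gamma$ of automorphisms. We show that its trees are indistinguishable if and only if they are heavy, and we determine when they are heavy. If $\Gamma$ is amenable, this happens exactly when the forest is connected. If $\Gamma$ is nonamenable, it happens exactly when the expected tilted volume of the intrinsic spheres grows exponentially. This answers two questions of Tang.

We also show that the trees are light whenever the expected degree of the forest is close to $2$. On the product of a regular tree with a large finite transitive graph of given degree, any two trees then touch finitely often and sprinkling does not connect the forest. For these graphs this settles two problems raised by Pete and Tim\'ar.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite graph. The free and wired uniform spanning forests (FUSF and WUSF) of $G$ arise from the uniform spanning trees of an exhaustion under the two natural boundary conditions; see \cite{BLPS01} and \cite[Chapter 10]{LP}. On a unimodular transitive graph, no invariant property can tell two trees of either forest apart. This was conjectured in \cite{BLPS01} and proved by Hutchcroft and Nachmias \cite{HN}. Tim\'ar \cite{Tim18} independently proved it for the FUSF when it differs from the WUSF. The present paper deals with the nonunimodular case.

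As in \cite{Tang}, a \notion{nonunimodular transitive pair} $(G,\Gamma)$ consists of $G$ and a closed nonunimodular subgroup $\Gamma\subset\mathrm{Aut}(G)$ acting transitively on $V$. The \notion{weight} $m(x)$ of a vertex is the left Haar measure of its stabilizer, and $\Delta(x,y):=m(y)/m(x)$. A set of vertices $A$ is \notion{heavy} if $m(A):=\sum_{x\in A}m(x)=\infty$, and \notion{light} otherwise.

Tang \cite{Tang} proved that all trees of the WUSF are light. He conjectured that the trees of the FUSF are heavy as soon as the two forests differ, and Pete and Tim\'ar \cite{PT} found a counterexample. Tang then asked for which pairs the trees of the FUSF are heavy, and whether they are indistinguishable \cite[Remark 1.4 and the end of Section 6]{Tang}. We answer both questions.

Throughout, $\F$ is a sample of the FUSF and $T_x$ is the tree containing $x$. A \notion{component property} is a Borel set $\mathcal A\subset\{0,1\}^E\times V$ that is invariant under $\Gamma$ and under moving the vertex within its component. The trees are \notion{indistinguishable} if, for every component property $\mathcal A$, almost surely either all pairs $(\F,x)$ lie in $\mathcal A$ or none does.

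\begin{theorem}\label{thm:indist}
For every nonunimodular transitive pair, exactly one of the following holds.
\begin{itemize}
\item[(i)] Almost surely all trees of $\F$ are heavy. In this case they are indistinguishable.
\item[(ii)] Almost surely all trees of $\F$ are light. In this case they are distinguishable: almost surely $m(T)/\max_{x\in T}m(x)$ is not the same for all trees $T$.
\end{itemize}
\end{theorem}

To say which case occurs, fix a vertex $o$ and put
\begin{equation}\label{eq:mu}
Z_n:=\EE\sum_{x:\,d_\F(o,x)=n}\Delta(o,x)^{1/2},\qquad
\mu:=\lim_{n\to\infty}Z_n^{1/n}=\inf_{n\ge1} Z_n^{1/n}.
\end{equation}
Thus $Z_n$ is the expected tilted volume, in the sense of Hutchcroft \cite{Hut20}, of the intrinsic sphere of radius $n$. It is a finite weighted sum of transfer current determinants, and it is submultiplicative; see Section \ref{sec:usf}.

\begin{theorem}\label{thm:crit}
Let $(G,\Gamma)$ be a nonunimodular transitive pair.
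\begin{itemize}
\item[(a)] If $\Gamma$ is amenable, the trees of $\F$ are heavy if and only if $\F$ is connected.
\item[(b)] If $\Gamma$ is nonamenable, the trees of $\F$ are heavy if and only if $\mu>1$.
\end{itemize}
\end{theorem}

In particular the trees are light in the critical case $\mu=1$ of (b). Both theorems rest on the following structural result. A \notion{branch} of a tree is one of the two components left after removing an edge.

\begin{theorem}\label{thm:structure}
Suppose that $\F$ is disconnected and has a heavy tree. Then almost surely every tree of $\F$ has three disjoint branches, each containing a subtree with $p_c<1$ on which $m$ is bounded away from $0$ and $\infty$.
\end{theorem}

\begin{remark}
Disconnected forests with heavy trees do occur. By \cite[Sections 5 and 6]{Tang}, the free product of a nonunimodular Diestel--Leader graph with an edge is an example. So Theorem \ref{thm:indist}(i) is not vacuous, and Theorem \ref{thm:crit}(a) needs amenability.
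\end{remark}

Since $\mu<1$ can be checked at a finite scale, Tang's theorem on the WUSF is stable in the following sense. Recall that the WUSF has expected degree $2$.

\begin{corollary}\label{cor:stable}
For every $D$ there is $\beta_0>0$ such that the following holds. If $(G,\Gamma)$ is a nonunimodular transitive pair of degree $D$ and $\EE\deg_\F(o)<2+\beta_0$, then:
\begin{itemize}
\item[(1)] $\mu<1$, and almost surely all trees of $\F$ are light;
\item[(2)] almost surely any two trees are joined by only finitely many edges of $G$;
\item[(3)] for small $\varepsilon>0$, the union of $\F$ with an independent Bernoulli$(\varepsilon)$ percolation has only light clusters, and so is disconnected.
\end{itemize}
This applies to the product $\mathbb T_k\square H$ of the $k$-regular tree, for any $k\ge3$, with any connected finite transitive graph $H$ that is large enough in terms of $k$ and its degree.
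\end{corollary}

Pete and Tim\'ar \cite{PT} proved that the FUSF of $\mathbb T_k\square H$ is disconnected when $k$ is large in terms of the degree of $H$ and $|H|>k^{5/2}$. They left open whether its trees touch finitely often and whether sprinkling connects it. Corollary \ref{cor:stable} decides both for large $H$ and needs no assumption on $k$, though its bound on $|H|$ is much worse.

For Bernoulli percolation, heavy and light infinite clusters do not coexist \cite{HPS}, heavy clusters percolate in slabs when there are infinitely many of them \cite{Tim06}, and heavy clusters are indistinguishable \cite{Tang19}. Those proofs insert edges, which the FUSF does not allow. The unimodular proofs for the FUSF start from the fact that expected degree above $2$ produces many ends. In our setting such ends may be of no use. For instance, a regular tree with the group fixing one end has only one end near which the weights do not tend to zero.

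We use harmonic Dirichlet functions instead. If one remembers how the trees were joined in the finite approximations, each edge of $\F$ divides all of $V$ into two sides. A nonconstant harmonic Dirichlet function forces both sides of some edge to be visited by random walk at large times. The free resistance grows along the walk, so both sides contain arbitrarily large balls, and hence entire heavy trees. Two trees separated in this way can be merged by one local modification, and this leads to Theorem \ref{thm:structure}.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:forests} treats heavy trees in general invariant forests. Theorems \ref{thm:structure}, \ref{thm:indist} and \ref{thm:crit} are proved in Sections \ref{sec:forks}, \ref{sec:indist} and \ref{sec:crit} respectively. Section \ref{sec:stable} contains the proof of Corollary \ref{cor:stable} and two questions.

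\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and the tilted mass-transport principle}

Fix a nonunimodular transitive pair $(G,\Gamma)$ of degree $D$. Invariance always refers to $\Gamma$. Write $B(x,r)$ for the balls of $G$ and $b_r:=|B(o,r)|$. The \notion{height} of $x$ is $h(x):=\log\Delta(o,x)$, and $t_0>0$ is the largest height difference across an edge. Since $\Delta$ is invariant, $h(gx)=h(go)+h(x)$ for $g\in\Gamma$. The tilted mass-transport principle \cite{BLPS99,Hut20} says that
\begin{equation}\label{eq:tmtp}
\sum_x f(o,x)=\sum_x f(x,o)\Delta(o,x)
\end{equation}
for every diagonally invariant $f\colon V^2\to[0,\infty]$. We call $\sum_x f(x,y)\Delta(y,x)$ the weighted mass received by $y$.

The graph $G$ is nonamenable \cite[Proposition 8.14]{LP}. Let $(X_n)$ be simple random walk, with transition operator $P$. By \eqref{eq:tmtp} we have $Pm=m$, so the walk from $y$ hits $x$ with probability at most $m(y)/m(x)$. The Green function is finite and symmetric, so $\sum_nP^n(x,y)\le Cm(y)/m(x)$. Hence
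\begin{equation}\label{eq:light}
\PP(X_n\in A)\to0\qquad\text{for every light set }A.
\end{equation}

\begin{theorem}[{\cite[Section 3 and Theorem 5.1]{BLPS99}}]\label{thm:amen}
The following are equivalent: $\Gamma$ is amenable; there is an invariant mean on $\ell^\infty(V)$; for every $\alpha<1$ there is an invariant bond percolation with only finite clusters in which each edge is open with probability at least $\alpha$.
\end{theorem}

\subsection{Uniform spanning forests}\label{sec:usf}

The following facts are in \cite{BLPS01} and \cite[Chapters 4 and 10]{LP}. All trees of $\F$ are infinite. The law of $\F$ is invariant and tail trivial, so invariant events have probability $0$ or $1$. In particular, if $W\subset V$ is an equivariant function of $\F$ and is nonempty with positive probability, then $\PP(d(x,W)>r)$ does not depend on $x$ and tends to $0$ as $r\to\infty$.

Let $Y$ be the orthogonal projection of $\ell^2(E)$ onto the gradients of functions of finite Dirichlet energy. Its range is the orthogonal sum of the closed span of the stars and the space $\nabla\mathbf{HD}$ of gradients of harmonic Dirichlet functions. For a finite set of edges $A$,
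\[
[A]:=\PP(A\subset\F)=\det Y|_A,
\]
and consequently
\begin{equation}\label{eq:na}
[A\cup A']\le[A]\,[A']\qquad\text{if }A\cap A'=\emptyset.
\end{equation}
Thus $Z_n=\sum_\gamma[\gamma]\Delta(o,\gamma_n)^{1/2}$, summed over self-avoiding paths of length $n$ from $o$, and $Z_{n+k}\le Z_nZ_k$.

Write $R^F$ and $R^W$ for the free and wired effective resistances. Given $A\subset\F$, an edge lies in $\F$ with probability equal to the free resistance between its endpoints in $G/A$. If these endpoints are distinct in $G/A$, this is at least the reciprocal of the degree of either of them.

The FUSF stochastically dominates the WUSF. For $e=ab$, the difference between the two probabilities of containing $e$ is
\[
\delta(e):=R^F(a,b)-R^W(a,b),
\]
which is also the squared norm of the projection of the unit flow along $e$ onto $\nabla\mathbf{HD}$. Put $\bar\delta:=D^{-1}\sum_{e\ni o}\delta(e)$. Then $\bar\delta>0$ exactly when the two forests differ, and $\EE\deg_\F(o)=2+D\bar\delta$.

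The next lemma is a standard consequence of the Feder--Mihail theorem \cite{FM}; see \cite{LY} for a recent use of this coupling.

\begin{lemma}\label{lem:cover}
Let $K\subset E$ be finite and let $\PP(\F\cap K=\sigma)>0$. Then $\F$ can be coupled with a sample $\F^\sigma$ of its conditional law given $\F\cap K=\sigma$ so that $|\F\setminus\F^\sigma|\le|K|$.
\end{lemma}
\begin{proof}
In a finite graph, the uniform spanning tree conditioned to avoid $e$ dominates, off $e$, the tree conditioned to contain $e$. Both have the same number of edges, so by Strassen's theorem they can be coupled to differ by one exchange of edges. Hence conditioning on the state of one edge costs at most one exchange. The conditioned tree is a uniform spanning tree of a minor, so we may iterate. Finally, take a subsequential limit of the couplings along an exhaustion.
\end{proof}

\subsection{Orientations and updates}

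In the uniform spanning tree of a finite connected subgraph, let $p_v(x)$ be the neighbor of $x$ on the path from $x$ to $v$, for $x\ne v$. The family $p=(p_v(x))$ takes values in a compact product of finite sets. We fix a subsequential weak limit of it along an exhaustion and realize the FUSF as $\F=\{xy:p_y(x)=y\}$. \emph{We do not claim that the law of $p$ is invariant}, and we apply \eqref{eq:tmtp} only to objects that do not involve $p$.

For an oriented edge $e=(a,b)$ let $C_e:=\{y\ne b:p_y(b)=a\}$. In a finite tree containing $e$, this is the side of $e$ that contains $a$. The following properties are closed conditions, so they hold in the limit.
\begin{itemize}
\item For every $v$, the map $x\mapsto\{x,p_v(x)\}$ is a bijection from $V\setminus\{v\}$ onto $\F$.
\item If $e\notin\F$ then $C_e=\emptyset$. If $e\in\F$ then $a\in C_e$, $b\notin C_e$, and $e$ is the only edge of $\F$ with exactly one endpoint in $C_e$.
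\end{itemize}
So $p_v$ orients $T_v$ towards $v$ and every other tree towards one of its ends. Let $\past_v(w)$ be the set of vertices whose $p_v$-orbit visits $w$. It consists of $w$ and all components of $T_w\setminus\{w\}$ except the one containing $p_v(w)$.

Part (a) below is an iterated form of the update tolerance of \cite{HN}. Part (b) is a version with two roots.

\begin{lemma}\label{lem:update}
Let $\eta=(\eta_0,\dots,\eta_k)$ be a self-avoiding path in $G$ from $v$ to $w$.
\begin{itemize}
\item[(a)] Obtain $\F'$ from $\F$ by deleting the edges $\{\eta_i,p_v(\eta_i)\}$, $1\le i\le k$, and then adding the edges of $\eta$. Then $\PP(\F'\in\cdot)\le D^k\,\PP(\F\in\cdot)$, and one tree of $\F'$ contains $T_v\cup\past_v(w)$.
\item[(b)] For every oriented edge $e$ there is a forest $\F''$, differing from $\F$ in finitely many edges and with law absolutely continuous with respect to that of $\F$, with the following property. If $v\in C_e$, $w\notin C_e$, and $e$ is an edge of neither $T_v$ nor $T_w$, then one tree of $\F''$ contains $T_v\cup T_w$.
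\end{itemize}
Here containment refers to vertex sets.
\end{lemma}
\begin{proof}
(a) Every vertex whose $p_v$-orbit meets $\eta$ is joined to $\eta$ in $\F'$ by the part of the orbit up to the first meeting. This proves the last assertion. In a finite graph it also shows that the operation produces a spanning tree, since the number of edges is unchanged. The operation is at most $D^k$-to-one. The resulting inequality passes to the limit because $\F'$ is a continuous function of $p$.

(b) Put $\F''=\F$ unless $v\in C_e$ and $w\notin C_e$. In that case let $p^*=p_v$ on $C_e$ and $p^*=p_w$ off $C_e$. Delete $e$ and the edges $\{\eta_i,p^*(\eta_i)\}$, $0<i<k$, and then add the edges of $\eta$. In a finite tree, $p^*$ orients the two sides of $e$ towards $v$ and $w$. So the result is again a spanning tree, and absolute continuity follows as in (a). If $e$ is an edge of neither $T_v$ nor $T_w$, then $T_v\subset C_e$ and $T_w\cap C_e=\emptyset$. Hence the $p^*$-orbit of each vertex of $T_v\cup T_w$ meets $\eta$.
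\end{proof}

\section{Heavy trees in invariant forests}\label{sec:forests}

This section uses only the invariance of $\F$. Its statements are close to those of Tserunyan and Tucker-Drob \cite{TTD} on nonvanishing ends; see also \cite{TT}. We give direct proofs of the forms we need.

Call a set of vertices \notion{thick} if it has infinitely many vertices with heights in some bounded interval. Thick sets are heavy. Let \notion{large} stand for one of the words ``heavy'' and ``thick''. In either case a finite union is large exactly when one of its parts is, and finite sets are not large. An end of a tree is large if every branch containing it is large. By K\"onig's lemma, every large branch contains a large end. A \notion{large fork} is a vertex $x$ such that at least three components of $T_x\setminus\{x\}$ are large. A tree has a large fork exactly when it has at least three large ends.

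\begin{observation}\label{obs:ends}
Suppose that two forests differ in finitely many edges. Then every sufficiently small branch around a given end of the first is also a branch of the second. So a tree of the second forest that contains the vertices of some branches or trees of the first inherits all their large ends.
\end{observation}

\begin{lemma}\label{lem:mt}
\begin{itemize}
\item[(a)] Let a random set $W\subset V$ and a random partition of $V$ be jointly invariant with $\F$. Almost surely, if a class $Q$ and a tree $T$ satisfy $W\cap Q\cap T\ne\emptyset$, then every branch $B$ of $T$ with $B\cap Q$ heavy contains infinitely many vertices of $W\cap Q$.
\item[(b)] Almost surely every heavy tree is thick.
\item[(c)] Almost surely, in a tree with a large fork, every large branch contains infinitely many disjoint large branches.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let each vertex of $Q\cap T$ divide a unit mass equally among the vertices of $W\cap Q\cap T$ nearest to it in $T$. If $B\cap W\cap Q$ is finite, all the mass from $B\cap Q$ goes to a finite set. Some vertex then receives infinite weighted mass, which by \eqref{eq:tmtp} has probability zero.

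(b) Fix $k\ge0$. Let each vertex $x$ of a tree that is not thick divide a unit mass equally among the vertices $y\in T_x$ with $kt_0\le h(x)-h(y)\le(k+1)t_0$, if there are any. Put $N:=|\{y\in T_o:|h(y)|\le t_0\}|$. If $T_o$ is not thick, then $o$ receives at least $1/N$ from each $x\in T_o$ with $kt_0\le h(x)\le(k+1)t_0$. So \eqref{eq:tmtp} gives
\[
\EE\Big[\one_{\{T_o\text{ not thick}\}}\,N^{-1}\,\big|\{x\in T_o:kt_0\le h(x)\le(k+1)t_0\}\big|\Big]\le e^{-kt_0}.
\]
Summing over $k$ shows that a tree that is not thick has a finite nonempty set of highest vertices. Apply (a) with the trivial partition to the union of these sets. It shows that such a tree has no heavy branch.

(c) By (a), every large branch $B$ contains a large fork. Two of the large components at that fork lie inside $B$, and we can iterate.
\end{proof}

For $w>0$ and $U$ uniform on $[0,1]$, the \notion{slabs of width $w$} are the level sets of $x\mapsto\lfloor U+h(x)/w\rfloor$. They form an invariant random partition. The next proof uses the counting argument of Burton and Keane \cite{BK} inside slabs.

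\begin{lemma}\label{lem:bk}
Let $\omega_1,\omega_2,\ldots$ be invariant bond percolations, independent of each other and of $\F$, with $\min_e\PP(e\in\omega_k)\to1$. Almost surely every tree with a thick fork contains an infinite cluster of $\F\cap\omega_k$ for some $k$.
\end{lemma}
\begin{proof}
Take independent slabs of width $w$. Call $x$ \emph{special} if $T_x$ contains no infinite cluster of any $\F\cap\omega_k$, and three components of $T_x\setminus\{x\}$ each have infinitely many vertices in the slab of $x$. If the lemma fails, then $\PP(o\text{ is special})>0$ for large $w$. Fix such a $w$. By Lemma \ref{lem:mt}(a), each of these three components contains a special vertex in the slab of $x$.

Call a special vertex $x$ \emph{$k$-good} if three components of $T_x\setminus\{x\}$ each contain a special vertex in the slab of $x$ that is joined to $x$ in $\F\cap\omega_k$. Call it \emph{$k$-bad} otherwise. When $o$ is special, three suitable finite paths can be chosen as a function of $\F$ and the slabs alone. Hence $\PP(o\text{ is $k$-bad})\to0$.

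Let $S$ be the set of special vertices in one slab and one cluster of $\F\cap\omega_k$. It is finite. In the subtree spanned by $S$, all leaves belong to $S$ and all $k$-good vertices of $S$ have degree at least $3$. So at least half of $S$ is $k$-bad. Let each vertex of $S$ divide a unit mass equally among the $k$-bad vertices of $S$. Then \eqref{eq:tmtp} gives
\[
\PP(o\text{ is special})\le2e^w\,\PP(o\text{ is $k$-bad}),
\]
which is a contradiction for large $k$.
\end{proof}

Let $\omega_k^*$ be the set of edges that lie within a slab of width $k$ and are open in a Bernoulli$(1-1/k)$ percolation, with all the randomness independent.

\begin{corollary}\label{cor:slab}
Almost surely, in a tree with a thick fork, every heavy branch contains a subtree with bounded heights and $p_c<1$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:bk} the tree contains an infinite cluster of some $\F\cap\omega^*_k$. By Lemma \ref{lem:mt}(a), each heavy branch $B$ has infinitely many vertices in such clusters, so $B\cap\omega_k^*$ contains an infinite path. Now condition on $\F$. By countability there are $k$, $R$ and a component of $B\cap\{|h|\le R\}$ on which Bernoulli$(1-1/k)$ percolation has an infinite cluster with positive probability.
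\end{proof}

\section{Forks in the FUSF}\label{sec:forks}

In this section we assume that $\F$ has a heavy tree. All trees of the WUSF are light \cite[Theorem 1.1]{Tang}, so $\bar\delta>0$. Random walks are taken independent of $p$. For a bounded nonnegative sequence, $a_n\rightsquigarrow0$ means that $N^{-1}\sum_{n<N}a_n\to0$. This is preserved by finite sums and by shifts of the index.

\subsection{The two sides of an edge}

For $e=(a,b)$ put $f_e(y):=\PP(y\in C_e)$. In a finite graph, this is the probability that the tree path from $b$ to $y$ starts with the step to $a$. By Kirchhoff's theorem and reciprocity, it is the voltage at $y$ for a unit current from $a$ to $b$, with $b$ grounded. Passing to the limit,
\[
D(I-P)f_e=\one_a-\one_b,\qquad f_e(a)-f_e(b)=R^F(a,b).
\]
The wired voltage $g_e:=D^{-1}\sum_nP^n(\one_a-\one_b)$ solves the same equation. It satisfies $g_e(a)-g_e(b)=R^W(a,b)$ and $P^ng_e\to0$ pointwise. Since $f_e-g_e$ is harmonic, $P^nf_e$ converges pointwise, and
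\begin{equation}\label{eq:kirch}
\lim_nP^nf_e(a)-\lim_nP^nf_e(b)=\delta(e).
\end{equation}

Say that a set \notion{splits} a ball if it contains some but not all of its vertices.

\begin{lemma}\label{lem:local}
For every $e$, every $r$ and every starting point, $\PP\big(C_e\text{ splits }B(X_n,r)\big)\rightsquigarrow0$.
\end{lemma}
\begin{proof}
Let $e=(a,b)$ and $y\ne a$. In a finite graph, if exactly one of $x,y$ lies in $C_e$, then $a$ is on the tree path from $x$ to $y$. By Wilson's algorithm, the probability of this is at most the probability that the walk from $x$ visits $a$ before $y$. Let $g$ be the Green function killed at $y$, normalized to be symmetric, and let $R$ denote effective resistance. The last probability is
\[
\frac{g(x,a)}{g(a,a)}\le\frac{g(x,x)}{g(a,a)}=\frac{R(x,y)}{R(a,y)}.
\]
Passing to the limit and summing over $x\in B(y,r)$ gives
\[
\PP\big(C_e\text{ splits }B(y,r)\big)\le rb_r/R^F(a,y).
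\]
So it suffices to prove that $\PP(R^F(a,X_n)\le K)\rightsquigarrow0$ for every $K$.

Let $\Phi(x)$ be the projection onto $\nabla\mathbf{HD}$ of the unit flow along any path from $a$ to $x$. Then $\|\Phi(x)\|^2\le R^F(a,x)$, and $\|\Phi(x)-\Phi(y)\|^2=\delta(xy)\le1$ for neighbors $x,y$. Stars are orthogonal to $\nabla\mathbf{HD}$, so $M_n:=\Phi(X_n)$ is a martingale. Its increments have conditional second moment $\bar\delta$. The function $\psi(u):=(1+\|u\|^2)^{1/2}$ has Hessian at least $\psi(u)^{-3}I$. Therefore
\[
\EE[\psi(M_{n+1})-\psi(M_n)]\ge c_K\,\PP(\|M_n\|^2\le K)
\]
for some $c_K>0$. Since $\EE\psi(M_N)\le(1+\|M_0\|^2+N\bar\delta)^{1/2}$, summing gives $\sum_{n<N}\PP(\|M_n\|^2\le K)=O(\sqrt N)$.
\end{proof}

\subsection{Existence of forks}

\begin{proposition}\label{prop:unique}
Let $W\subset V$ be an equivariant function of $\F$ that is almost surely nonempty and contained in a single tree $T$. Then almost surely there is a vertex $x\in T$ such that three components of $T\setminus\{x\}$ each meet $W$ in a heavy set.
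\end{proposition}
\begin{proof}
Suppose not. By ergodicity there is almost surely no such vertex. Call an end of $T$ \emph{$W$-heavy} if every branch containing it meets $W$ in a heavy set. There are at most two such ends. If there are two, let $A_0$ be the intersection of $W$ with a branch containing exactly one of them, chosen measurably. Otherwise let $A_0=\emptyset$.

A branch with no $W$-heavy end meets $W$ in a light set. Also, $C_e\cap T$ is empty, all of $T$, or a branch. So for every $e$, the set $C_e\cap W$ differs by a light set from one of $\emptyset$, $W$, $A_0$, $W\setminus A_0$.

Let $\pi(x)$ be a vertex of $W$ nearest to $x$ in $G$, with ties broken by a fixed enumeration, and put $A:=\pi^{-1}(A_0)$. Let $C'_e$ be the corresponding one of $\emptyset$, $V$, $A$, $V\setminus A$. If $X_n\in C_e\triangle C_e'$, then for every $r$ one of the following occurs: $d(X_n,W)>r$; or $C_e$ splits $B(X_n,r)$; or $X_n$ is within distance $r$ of the light set above. The first has small probability for large $r$, uniformly in $n$. The other two are handled by Lemma \ref{lem:local} and \eqref{eq:light}. Hence $\PP(X_n\in C_e\triangle C_e')\rightsquigarrow0$ for every starting point.

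Since $P^nf_e=\EE[P^n\one_{C_e}]$, it follows from \eqref{eq:kirch} that for fixed $j$ and $e=(a,b)$,
\begin{equation}\label{eq:incr}
\delta(e)\le\EE\big|P^{n-j}\one_A(a)-P^{n-j-1}\one_A(b)\big|+\varepsilon_n,\qquad\text{where }\varepsilon_n\rightsquigarrow0.
\end{equation}
Fix $N$ and start the walk at $o$. Given $\F$, the process $M_j:=P^{n-j}\one_A(X_j)$, $j\le N$, is a martingale with values in $[0,1]$. Apply \eqref{eq:incr} to the edges $(X_j,X_{j+1})$, $j<N$, which range over a finite set. By the Cauchy--Schwarz inequality,
\[
N\bar\delta\le\sum_{j<N}\EE|M_{j+1}-M_j|+\varepsilon_n'\le\sqrt N+\varepsilon_n',\qquad\text{where }\varepsilon_n'\rightsquigarrow0.
\]
This is false for $N>\bar\delta^{-2}$.
\end{proof}

\begin{proposition}\label{prop:exist}
If $\F$ has at least two heavy trees, then it has a thick fork almost surely.
\end{proposition}
\begin{proof}
Suppose not. By ergodicity and Lemma \ref{lem:mt}(b), the largest number of thick ends of a tree is a constant $k\in\{1,2\}$. Let $\mathcal T$ be the family of trees with $k$ thick ends. Its size is also constant.

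Suppose $|\mathcal T|=1$. Then $k=2$, since for $k=1$ every heavy tree belongs to $\mathcal T$. The line joining the two thick ends contradicts Proposition \ref{prop:unique}.

Suppose $|\mathcal T|\ge2$. Choose $e=(a,b)$ with $\delta(e)>0$, and let $X,X'$ be independent walks from $a$ and $b$. By \eqref{eq:kirch},
\[
\liminf_n\PP(X_n\in C_e,\ X_n'\notin C_e)\ge\delta(e).
\]
Choose $r$ so that a ball of radius $r$ meets two trees of $\mathcal T$ with probability at least $1-\delta(e)/4$. By Lemma \ref{lem:local} there is an $n$ such that, with positive probability, $B(X_n,r)\subset C_e$, $B(X_n',r)\cap C_e=\emptyset$, and each of these balls meets two trees of $\mathcal T$. In each ball we can then pick a vertex whose tree belongs to $\mathcal T$ and does not contain the edge $e$.

So there are fixed vertices $v,w$ such that, with positive probability, $v\in C_e$, $w\notin C_e$, and $T_v,T_w$ are trees of $\mathcal T$ not containing $e$. These two trees are distinct. By Lemma \ref{lem:update}(b) and Observation \ref{obs:ends}, $\F''$ then has a tree with at least $2k$ thick ends. This contradicts absolute continuity.
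\end{proof}

\subsection{Forks in every tree}

In this subsection ``fork'' means large fork, for either meaning of ``large''.

\begin{lemma}\label{lem:lip}
Deleting one edge from a forest destroys at most two forks.
\end{lemma}
\begin{proof}
Let $x\ne x'$ be forks on the same side of the deleted edge $e$. After exchanging their names if necessary, $x'$ lies in the component $B$ of $T_x\setminus\{x\}$ that contains $e$. One of the three large components at $x'$ contains neither $x$ nor an endpoint of $e$ other than $x'$. It lies in $B$ and stays connected to $x$. Hence $x$ remains a fork, and at most one fork is lost on each side of $e$.
\end{proof}

\begin{proposition}\label{prop:every}
If $\F$ has a fork with positive probability, then almost surely every tree has a fork.
\end{proposition}
\begin{proof}
Let $q:=\PP(o\text{ is a fork})>0$ and $\mathcal B:=\{T_o\text{ has no fork}\}$. By nonamenability, choose $r$ so that the $r$-neighborhood of every finite set $A$ has at least $3D|A|/q$ vertices.

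\emph{Step 1: many vertices of $T_o$ are close to forks.} List the vertices of $T_o$ by increasing distance from $o$ in $\F$, breaking ties by a fixed enumeration. Let $A_n=A_n(\F)$ be the set of the first $n$ of them. Let $\mathcal G_n$ be generated by $A_n$ and the states of the edges incident to it. Each atom of $\mathcal G_n$ is a cylinder event on at most $Dn$ edges.

Fix an atom and let $S$ be the $r$-neighborhood of $A_n$. Adding edges to a forest destroys no forks. So by Lemmas \ref{lem:cover} and \ref{lem:lip}, the conditional expected number of forks in $S$ is at least $q|S|-2Dn\ge n$. Let $J_n$ be the number of $y\in A_n$ such that $B(y,r)$ contains a fork. Then $\EE[J_n\mid\mathcal G_n]\ge n/b_r$. Since $J_n\le n$ and $\PP(\mathcal B\mid\mathcal G_n)\to\one_{\mathcal B}$ in $L^1$, we get
\begin{equation}\label{eq:many}
\liminf_n n^{-1}\EE[\one_{\mathcal B}J_n]\ge\PP(\mathcal B)/b_r.
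\end{equation}

\emph{Step 2: few vertices are critical.} Call $y$ \emph{critical} for a forest if the component of $o$ has a fork, but has none after all edges incident to $B(y,r)$ are deleted. The number $M$ of vertices that are critical for $\F$ is almost surely finite. Indeed, if $T_o$ has a fork, Lemma \ref{lem:mt}(c) provides $Db_r+3$ disjoint large branches not containing $o$. If $B(y,r)$ avoids the finite subtree joining $o$ to these branches, then at least three of them survive the deletion, and $y$ is not critical.

\emph{Step 3: comparison.} For $x\in B(y,r)$, fix a geodesic from $y$ to $x$ and let $\F'$ be the update along it from Lemma \ref{lem:update}(a). Suppose that $\mathcal B$ occurs, $y\in A_n$, and $x$ is a fork.

The tree of $o$ in $\F'$ contains $\past_y(x)$, which contains a large branch. So this tree has a fork, by Lemma \ref{lem:mt}(c) and Observation \ref{obs:ends}. The forests $\F$ and $\F'$ agree on all edges not incident to $B(y,r)$, and no subtree of $T_o$ has a fork. Hence $y$ is critical for $\F'$. Moreover, either $A_n(\F')$ contains an endpoint of a modified edge, or $A_n(\F')=A_n(\F)\ni y$. In both cases $d(y,A_n(\F'))\le r+1$. Summing over $x$ and $y$ and using Lemma \ref{lem:update}(a),
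\begin{align*}
\EE[\one_{\mathcal B}J_n]&\le b_rD^r\sum_y\PP\big(y\text{ is critical for }\F,\ d(y,A_n)\le r+1\big)\\
&\le b_rD^r\,\EE\min(M,b_{r+1}n).
\end{align*}
This is $o(n)$ by dominated convergence. So \eqref{eq:many} gives $\PP(\mathcal B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
If there were exactly one heavy tree $T$, Proposition \ref{prop:unique} with $W=T$ would give a heavy fork. By Proposition \ref{prop:every} every tree would be heavy, and $\F$ would be connected. So there are at least two heavy trees. By Propositions \ref{prop:exist} and \ref{prop:every}, every tree has a thick fork. Apply Corollary \ref{cor:slab} to three thick components at such a fork.
\end{proof}

Conversely, the conclusion of Theorem \ref{thm:structure} implies that every tree has a thick fork. We use it in this form below.

\section{Indistinguishability}\label{sec:indist}

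We follow the pivotal edge strategy of Lyons and Schramm \cite{LS}. As in \cite{Tang19}, the random walk is biased by the square root of the weight.

For a finite $K\subset E$ and $\sigma\subset K$, write $\omega^{K,\sigma}:=(\omega\setminus K)\cup\sigma$. Let $K_n$ be the set of edges outside $K$ within distance $n$ of $K$, and define
\[
q_{K,\sigma}(\omega):=\liminf_n\PP(\F\cap K=\sigma\mid\F\cap K_n=\omega\cap K_n),
\]
with the value $0$ for conditioning on a null event. This is a version of the conditional probability given $\F\setminus K$, and it is equivariant under $\Gamma$. For every Borel function $\varphi\ge0$,
\begin{equation}\label{eq:rn}
\EE\big[q_{K,\sigma}(\F)\,\varphi(\F^{K,\sigma})\big]=\EE\big[\one_{\{\F\cap K=\sigma\}}\varphi(\F)\big]\le\EE\varphi(\F).
\end{equation}
Almost surely $q_{K,\F\cap K}(\F)>0$ for all $K$. By absolute continuity the same holds for an update $\F'$ from Lemma \ref{lem:update}. As $q_{K,\sigma}$ depends only on the edges outside $K$, we conclude that
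\begin{equation}\label{eq:allowed}
\text{almost surely }\F'=\F^{K,\sigma}\text{ for some }K,\sigma\text{ with }q_{K,\sigma}(\F)>0.
\end{equation}

Given $\F$, let $(\tilde X_n)$ be the following walk. From $x$, choose a neighbor $y$ in $G$ with probability proportional to $\Delta(x,y)^{1/2}$. Move to $y$ if $xy\in\F$, and stay at $x$ otherwise. This is a delayed version of the network walk on $\F$ with conductances $\sqrt{m(x)m(y)}$, and it is reversible with respect to $m$. Combining reversibility with \eqref{eq:tmtp} gives, for the walk started at $o$ and every invariant $\varphi\ge0$,
\begin{equation}\label{eq:reverse}
\EE\varphi(\F;\tilde X_0,\dots,\tilde X_n)=\EE\varphi(\F;\tilde X_n,\dots,\tilde X_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:indist}]
By ergodicity and Theorem \ref{thm:structure}, either all trees are heavy almost surely or all are light almost surely.

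\emph{The heavy case.} We may assume that $\F$ is disconnected, so that every tree has a thick fork. A tree with $p_c<1$ is transient \cite[Theorems 3.5 and 5.15]{LP}. By Corollary \ref{cor:slab} and Rayleigh monotonicity, every thick branch is therefore transient for the conductances above. So each thick branch contains a vertex from which $\tilde X$ stays in the branch forever with positive probability.

Let $\mathcal A$ be a component property and put $\typ(\omega,x):=\one_{\mathcal A}(\omega,x)$. Suppose that with positive probability there are two trees $T_v$ and $T$ of different types. The tree $T$ has a thick end other than the end towards which $p_v$ orients it. So some $w\in T$ has a thick branch inside $\past_v(w)$.

Update along a path from $v$ to $w$. This puts $T_v$ and $\past_v(w)$ in the same tree, so all vertices of one of these two sets change type. Write the update as $\F^{K,\sigma}$, as in \eqref{eq:allowed}. Each of the two sets contains a thick end, and hence a thick branch containing no endpoint of an edge of $K$. We conclude that, with positive probability, the walk from some vertex that changes type never visits an endpoint of $K$.

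For $r,\kappa>0$, let $\mathcal P(\F;x_0,\dots,x_n)$ be the invariant event that there are a set $K$ of edges inside $B(x_0,r)$ and $\sigma\subset K$ such that
\begin{itemize}
\item $q_{K,\sigma}(\F)\ge\kappa$,
\item no $x_j$ is an endpoint of an edge of $K$, and
\item $\typ(\F^{K,\sigma},x_0)\ne\typ(\F,x_0)$.
\end{itemize}
By countability and transitivity, there are $r,\kappa,c>0$ such that $\mathcal P(\F;\tilde X_0,\dots,\tilde X_n)$ has probability at least $c$ for all $n$. By \eqref{eq:reverse}, the same is true of $\mathcal P_n:=\mathcal P(\F;\tilde X_n,\dots,\tilde X_0)$. On $\mathcal P_n$ the trajectory joins $o$ to $\tilde X_n$ in both $\F$ and $\F^{K,\sigma}$, so the type of $o$ changes too.

Fix $\varepsilon>0$. Choose a function $\phi$ of the edges in some ball $B(o,R)$ such that the event $\mathcal E:=\{\omega:\phi(\omega)\ne\typ(\omega,o)\}$ has probability at most $\varepsilon$. If $\mathcal P_n$ occurs and $\tilde X_n\notin B(o,R+r)$, then $\phi(\F)=\phi(\F^{K,\sigma})$. So one of $\F$ and $\F^{K,\sigma}$ lies in $\mathcal E$.

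The conditional probability of a trajectory that avoids the endpoints of $K$ is the same under $\F$ and under $\F^{K,\sigma}$. For each trajectory there are at most $3^{Db_r}$ choices of $(K,\sigma)$. Apply \eqref{eq:rn} to each trajectory and each choice, and sum. This gives
\[
c\le\PP(\mathcal P_n)\le\PP\big(\tilde X_n\in B(o,R+r)\big)+\varepsilon+\kappa^{-1}3^{Db_r}\varepsilon.
\]
The first term on the right tends to $0$ by transience. Since $\varepsilon$ is arbitrary, we have a contradiction.

\emph{The light case.} Suppose that $m(T)/\max_Tm$ is the same for all trees with positive probability. By ergodicity it almost surely equals one constant on all trees. Since $V$ is heavy, $\F$ is disconnected. So there are neighbors $v,w$ in different trees with $\max_{T_v}m\ge\max_{T_w}m$. Updating along the edge $(v,w)$ replaces $T_v$ by $T_v\cup\past_v(w)$. This keeps its largest weight and strictly increases its total weight, which contradicts Lemma \ref{lem:update}(a).
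\end{proof}

\section{When the trees are heavy}\label{sec:crit}

\subsection{Amenable groups and the necessity of $\mu>1$}

\begin{proof}[Proof of Theorem \ref{thm:crit}(a)]
A connected spanning forest is heavy. If $\F$ were disconnected with heavy trees, it would have a thick fork by Theorem \ref{thm:structure}. This contradicts Lemma \ref{lem:bk}, applied to the percolations with finite clusters from Theorem \ref{thm:amen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(b), necessity]
Suppose that $\Gamma$ is nonamenable and the trees are heavy. We claim that some $\F\cap\omega_k^*$ has an infinite cluster with positive probability. If $\F$ is disconnected, this follows from Theorem \ref{thm:structure} and Lemma \ref{lem:bk}. Suppose that $\F$ is connected and the claim fails. Declare an edge of $G$ open when its endpoints lie in one cluster of $\F\cap\omega_k^*$. These invariant percolations have finite clusters and marginals tending to $1$, contradicting Theorem \ref{thm:amen}.

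For $k$ as in the claim and every $n$,
\[
0<\PP(o\text{ is in an infinite cluster of }\F\cap\omega_k^*)\le e^{k/2}(1-1/k)^nZ_n.
\]
Hence $\mu\ge(1-1/k)^{-1}>1$.
\end{proof}

For sufficiency we show that $\mu>1$ produces an infinite path in $\F$ with bounded heights. We first find many paths that cross a range of heights. We then use nonamenability to chain them, alternately up and down, with almost no interaction.

\subsection{Bridges}

An \notion{up-bridge} is a self-avoiding path whose first vertex has minimal height and whose last vertex has maximal height, with ties allowed. Its reversal is a \notion{down-bridge}. The \notion{span} of a bridge is the difference of these two heights. Let $u_+(n,s)$ and $u_-(n,s)$ be the sums of $[\beta]$ over the up-bridges and the down-bridges $\beta$ from $o$ with length $n$ and span $s$.

The next proof uses the decomposition of Hammersley and Welsh \cite{HW}. See \cite{Hut19} for bridges in nonunimodular graphs.

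\begin{lemma}\label{lem:bridge}
If $\mu>1$, then there is $\theta>1$ such that for infinitely many $n$ there is an $s\ge0$ with $u_+(n,s)\,u_-(n,s)\ge\theta^{2n}$.
\end{lemma}
\begin{proof}
For a self-avoiding path $\gamma$ from $x$ to $y$, put $\wt(\gamma):=[\gamma]\Delta(x,y)^{1/2}$. By \eqref{eq:na}, $\wt$ is submultiplicative under concatenation. By \eqref{eq:tmtp}, an invariant family of paths and the family of their reversals give the same total $\wt$ to the paths starting at $o$. In particular
\begin{equation}\label{eq:updown}
u_+(n,s)e^{s/2}=u_-(n,s)e^{-s/2}=\sqrt{u_+(n,s)u_-(n,s)}.
\end{equation}

Fix $z\in(1/\mu,1)$. Put $B_s:=\sum_{n\ge0}z^nu_+(n,s)e^{s/2}$ and $B:=\sum_sB_s$. Consider a path that starts at a lowest vertex. Cut it at the last time it is highest, then at the last time the remaining path is lowest, and so on. The pieces are bridges of alternating direction. From the second piece on, their spans are positive and strictly decreasing. So the sum of $z^{|\gamma|}\wt(\gamma)$ over such paths from $o$ is at most $B\prod_{s>0}(1+B_s)\le Be^B$.

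An arbitrary self-avoiding path splits at a lowest vertex into one such path and the reversal of another. Hence $\sum_nz^nZ_n\le(Be^B)^2$. The left side diverges because $Z_n\ge\mu^n$. So $B=\infty$.

The function $\Delta$ takes at most $D$ values on oriented edges, so a bridge of length $n$ has at most $(n+1)^D$ possible spans. By \eqref{eq:updown}, the lemma holds for any $\theta\in(1,1/z)$.
\end{proof}

\subsection{Chaining bridges}

For a bounded interval $I$, let $N_k^I(x)$ be the number of self-avoiding paths in $\F$ of length $k$ that start at $x$ and have all heights in $I$. Put $Z_k^I:=\sup_x\EE N_k^I(x)$.

\begin{proposition}\label{prop:chain}
If $\Gamma$ is nonamenable and $\mu>1$, then $\limsup_k(Z^I_k)^{1/k}>1$ for some bounded interval $I$.
\end{proposition}
\begin{proof}
Take $n,s,\theta$ as in Lemma \ref{lem:bridge}, with $n$ large, and write $u_\pm=u_\pm(n,s)$.

\emph{Step 1: connectors.} The subgroup $\Lambda:=\{g\in\Gamma:h(go)=0\}$ is normal with abelian quotient. If it had an invariant mean on $V$, then so would $\Gamma$, by the Markov--Kakutani theorem. So it has none, by Theorem \ref{thm:amen}.

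Let $\lambda$ be the permutation representation of $\Gamma$ on $\ell^2(V)$. There is a finite symmetric set $S\subset\Lambda$, containing the identity, such that
\[
\rho:=\Big\||S|^{-1}\sum_{g\in S}\lambda(g)\Big\|<1.
\]
Otherwise every such $S$ would have almost invariant unit vectors, and their squares would accumulate at a $\Lambda$-invariant mean. For each $g\in S$ fix a path from $o$ to $go$. Let $\ell$ be the largest of their lengths and put $r:=\ell+1$. Choose $\tau\in\Gamma$ such that $\tau o$ is a neighbor of $o$ of height $t_0$. To $\tau^{\pm1}$ we associate the edge from $o$ to $\tau^{\pm1}o$.

Let $M:=\lceil10\log n/\log(1/\rho)\rceil$. Take $\sigma_1,\dots,\sigma_M$ independent and uniform in $S$, and put
\[
c:=\tau^r\sigma_1\cdots\sigma_M\tau^{-r},\qquad\text{so that}\qquad\|\EE\lambda(c)\|\le\rho^M\le n^{-10}.
\]
The \emph{upper connector} is the path from $o$ to $co$ obtained by reading this word from left to right. Each letter contributes its path, translated by the product of the earlier letters. The connector has length at most $L:=2r+M\ell=O(\log n)$. Its endpoints have height $0$, and all its other vertices have heights in $(0,2rt_0]$. The \emph{lower connector} is defined in the same way with $\tau^{-1}$ in place of $\tau$.

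\emph{Step 2: a random chain.} For odd $j$, let $\beta_j$ be an up-bridge from $o$ of length $n$ and span $s$, chosen with probability $[\beta_j]/u_+$. Let $\kappa_j$ be an upper connector, with group element $c_j$. For even $j$, use down-bridges, $u_-$, and lower connectors. All these choices are independent.

Let $a_j\in\Gamma$ be a function of $\beta_j$ that maps $o$ to the last vertex of $\beta_j$. Define $g_1:=\mathrm{id}$ and $g_{j+1}:=g_ja_jc_j$. The $j$th \emph{link} consists of the bridge $g_j\beta_j$ followed by the connector $g_ja_j\kappa_j$. Successive links join up. All bridges have heights in $[0,s]$. The interior vertices of the connectors are above $s$ for odd $j$ and below $0$ for even $j$. The whole chain has heights in $I:=[-2rt_0,s+2rt_0]$.

For $i<j$ and $k:=j-i$, call the pair $(i,j)$ \emph{bad} if one of the following holds:
\begin{itemize}
\item the bridges of links $i$ and $j$ intersect;
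\item $k\ge2$ and the connectors of links $i$ and $j$ intersect;
\item $\Sigma_{ij}:=\sum_{e\in g_i\beta_i}\sum_{e'\in g_j\beta_j}Y(e,e')^2$ exceeds $(2Dn^2)^{-2}\,64^{-k}$.
\end{itemize}
By invariance, this event depends only on the choices with indices $i,\dots,j$.

\emph{Step 3: chains without bad pairs.} Condition on all the $\beta$'s. The operators $\lambda(a_l)$ are unitary and the $c_l$ are independent. So for any vertices $x,y$,
\[
\PP(g_ix=g_jy)=\big\langle\one_x,\ \lambda(a_i)\,\EE\lambda(c_i)\cdots\lambda(a_{j-1})\,\EE\lambda(c_{j-1})\,\one_y\big\rangle\le n^{-10k}.
\]
Thus the bridges intersect with probability at most $(n+1)^2n^{-10k}$. Since $\sum_{e'}Y(e,e')^2\le1$, we also get $\EE\Sigma_{ij}\le2n^2n^{-10k}$. For the connectors, condition on $\kappa_i,c_i,\kappa_j,c_j$ as well. This leaves $k-1\ge k/2$ independent factors $c_l$, so the connectors intersect with probability at most $(L+1)^2n^{-5k}$. By Markov's inequality, once $n$ is large,
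\[
\PP\big((i,j)\text{ is bad}\big)\le8^{-(j-i)}\qquad\text{for all }i<j.
\]

Let $q_N$ be the probability that there is no bad pair among $1,\dots,N$, so $q_0=q_1=1$. We use a counting argument in the style of \cite{Ros}. By independence,
\[
q_{N+1}\ge q_N-\sum_{i=1}^Nq_{i-1}\,8^{-(N+1-i)}.
\]
If $q_{j+1}\ge q_j/2$ for all $j<N$, the right side is at least $q_N(1-\sum_{k\ge1}4^{-k})\ge q_N/2$. By induction, $q_N\ge2^{-N}$.

Let $N$ be even and suppose that there is no bad pair among $1,\dots,N$. Erase the loops in each of the first $N-1$ connectors, and concatenate these with the first $N$ bridges. The result is a self-avoiding path $\gamma$ from $o$ with heights in $I$ and length at most $N(n+L)$. It determines its bridges $\hat\beta_j=g_j\beta_j$, which are its maximal subpaths with heights in $[0,s]$.

\emph{Step 4: a lower bound on $[\gamma]$.} We first note that $Y|_\beta\ge(2Dn^2)^{-1}$ for any self-avoiding path $\beta$ of length $n$. Indeed, given a nonzero vector $\vartheta$ on the edges of $\beta$, let $f$ vanish at the start of $\beta$ and off $\beta$, and have gradient $\vartheta$ along $\beta$. Then $\|\nabla f\|^2\le2D\sum f^2\le2Dn^2\|\vartheta\|^2$. Hence
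\[
\langle\vartheta,Y\vartheta\rangle=\|Y\vartheta\|^2\ge\frac{\langle\vartheta,\nabla f\rangle^2}{\|\nabla f\|^2}\ge\frac{\|\vartheta\|^2}{2Dn^2}.
\]

Let $Y_{ij}$ be the block of $Y$ with rows in $\hat\beta_i$ and columns in $\hat\beta_j$. Let $H$ be the symmetric block matrix with $H_{ii}=0$ and $H_{ij}=Y_{ii}^{-1/2}Y_{ij}Y_{jj}^{-1/2}$ for $i\ne j$. Since no pair is bad, $\|H_{ij}\|_{\mathrm{HS}}\le8^{-|i-j|}$. So $\|H\|\le1/2$, $\|H\|_{\mathrm{HS}}^2\le N$ and $\operatorname{tr}H=0$. As $\log(1+t)\ge t-t^2$ for $t\ge-1/2$, we obtain
\[
[\hat\beta_1\cup\dots\cup\hat\beta_N]=\det(\mathrm{Id}+H)\prod_j[\hat\beta_j]\ge e^{-N}\prod_j[\hat\beta_j].
\]

Now add the remaining edges of $\gamma$ one at a time, in order. In the contracted graph, the forward endpoint of each new edge is either a single vertex or a single contracted bridge. So the edge has conditional probability at least $1/D$ in the first case and at least $1/(D(n+1))$ in the second. Therefore
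\begin{equation}\label{eq:gamma}
[\gamma]\ge\alpha^N\prod_j[\hat\beta_j],\qquad\text{where }\alpha:=\frac{1}{eD^L(n+1)}\ge n^{-C}
\end{equation}
and $C$ does not depend on $n$.

\emph{Step 5: summing.} Fix a possible outcome $\gamma$. Given the first $j-1$ links, the $j$th bridge equals $\hat\beta_j$ with probability at most $[\hat\beta_j]/u_\pm$, with the sign given by the parity of $j$. So the construction produces $\gamma$ with probability at most $(u_+u_-)^{-N/2}\prod_j[\hat\beta_j]$. Summing over the possible outcomes and using \eqref{eq:gamma},
\[
\sum_{k\le N(n+L)}Z_k^I\ \ge\ \sum_\gamma[\gamma]\ \ge\ \alpha^N(u_+u_-)^{N/2}q_N\ \ge\ \big(n^{-C}\theta^n/2\big)^N.
\]
Fix $n$ so large that $n^{-C}\theta^n\ge4$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(b), sufficiency]
Take $I$ from Proposition \ref{prop:chain}, and choose $\zeta$ with $1<\zeta<\limsup_k(Z_k^I)^{1/k}$. The sequence $\zeta^{-k}Z_k^I$ is unbounded. So there are infinitely many $k$ such that $Z_j^I\le\zeta^{j-k}Z_k^I$ for all $j\le k$. For such a $k$, choose $x$ with $\EE N_k^I(x)\ge Z_k^I/2$.

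Two self-avoiding paths from $x$ in a forest share an initial segment and are edge-disjoint afterwards. So \eqref{eq:na} gives
\[
\EE\big[N_k^I(x)^2\big]\le\EE N_k^I(x)\sum_{j=0}^kZ_j^I\le\frac{2\zeta}{\zeta-1}\big(\EE N_k^I(x)\big)^2.
\]
Hence $\PP(N_k^I(x)>0)\ge(\zeta-1)/(2\zeta)$. Map $x$ to $o$ by an element of $\Gamma$. Then with at least this probability, $\F$ contains a self-avoiding path of length $k$ from $o$ on which $|h|$ is at most the length of $I$.

Letting $k\to\infty$, with positive probability $T_o$ contains an infinite path with bounded heights, and so is heavy. By Theorem \ref{thm:indist}, all trees are heavy almost surely.
\end{proof}

\section{Forests close to the WUSF}\label{sec:stable}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Put $\rho_0:=\EE\Delta(o,X_1)^{1/2}$ for the walk from $o$. Since $Pm=m$ and $m$ is not constant, Jensen's inequality gives $\rho_0<1$. On edges, $\Delta$ is a ratio of two integers in $[1,D]$, namely the sizes of two stabilizer orbits. So $\rho_0$ is bounded away from $1$ in terms of $D$ alone.

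Let $Z_n^W$ be the analogue of $Z_n$ for the WUSF. Generate the WUSF by Wilson's algorithm rooted at infinity, starting with walks $X$ from $o$ and $X'$ from $x$. If $o$ and $x$ are at distance $n$ in the forest, then $X_i=X'_{i'}$ for some $i,i'$ with $i+i'\ge n$. By the symmetry of $P$,
\[
Z_n^W\le\sum_{j\ge n}(j+1)\sum_xP^j(o,x)\Delta(o,x)^{1/2}=\sum_{j\ge n}(j+1)\rho_0^j.
\]
Fix $n$, depending only on $D$, such that this is at most $1/2$.

Put $\beta:=\EE\deg_\F(o)-2$, so that $\delta(e)\le\beta$ for all $e$. By stochastic domination, the probabilities that the two forests contain a given path of length $n$ differ by at most $n\beta$. The sum of $\Delta(o,\gamma_n)^{1/2}$ over all paths $\gamma$ of length $n$ from $o$ is at most $D^n$. Hence $Z_n\le1/2+n\beta D^n$. With $\beta_0:=1/(2nD^n)$ we get $Z_n<1$, so $\mu<1$.

Let $\mathcal K(x,y):=\PP(y\in T_x)$, and let $\mathcal N$ be the adjacency matrix of $G$. For an invariant nonnegative kernel $Q$, put $|Q|:=\sum_xQ(o,x)\Delta(o,x)^{1/2}$. This quantity is multiplicative under products of kernels. We have $|\mathcal N|\le D$, and $|\mathcal K|=\sum_nZ_n<\infty$. A set on which $\Delta(o,\cdot)^{1/2}$ is summable is light, so (1) follows.

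By \eqref{eq:na}, the expected number of edges between $T_u$ and $T_v$, on the event $T_u\ne T_v$, is at most $(\mathcal K\mathcal N\mathcal K)(u,v)$. This is finite because $|\mathcal K\mathcal N\mathcal K|<\infty$, which proves (2).

A self-avoiding path in the sprinkled forest consists of edge-disjoint paths of $\F$, possibly trivial, separated by sprinkled edges. By \eqref{eq:na}, the two-point function of the sprinkled forest is therefore at most $\sum_{k\ge0}\mathcal K(\varepsilon\mathcal N\mathcal K)^k$. This kernel has finite $|\cdot|$ when $\varepsilon D|\mathcal K|<1$, which proves (3).

Finally let $G=\mathbb T_k\square H$, and let $\Gamma$ be the product of the stabilizer of an end of $\mathbb T_k$ with $\mathrm{Aut}(H)$. Expand a harmonic Dirichlet function in eigenfunctions of the Laplacian of $H$. The coefficient of an eigenfunction with eigenvalue $\nu>0$ lies in $\ell^2(\mathbb T_k)$ and is an eigenfunction of the Laplacian of $\mathbb T_k$ with eigenvalue $-\nu$. So it vanishes. The harmonic Dirichlet functions on $G$ are thus the lifts of those on $\mathbb T_k$. Hence $\delta(e)=(1-2/k)/|H|$ for the edges in the tree direction and $\delta(e)=0$ for the others. So $\beta=(k-2)/|H|$, which is less than $\beta_0$ when $H$ is large.
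\end{proof}

For amenable $\Gamma$, Theorem \ref{thm:crit} reduces heaviness to connectivity, and we end with two questions about this case. The Diestel--Leader graphs and grandparent graphs studied in \cite{Tang} are consistent with a positive answer to the first.

\begin{question}
Suppose that $\Gamma$ is amenable and the FUSF differs from the WUSF. Must $G$ be roughly isometric to a tree?
\end{question}

\begin{question}
Do any two trees of the FUSF of $\mathbb T_k\square H$ touch finitely often for every finite connected transitive graph $H$, and not only for large $H$?
\end{question}

\end{document}
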